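\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{backtheorem}{Background Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title{\textsc{Large Deformations of Engel Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract: Two Legendrian direction fields on a closed contact three-manifold bound an Engel domain in its prolongation. Montgomery proved that a small deformation of such a domain can be straightened by moving the boundary, and that every small contact isotopy is the holonomy of a deformation. We find the exact range of both statements. Straightening lasts as long as no characteristic is trapped, and every domain has a deformation which stays trivial until the instant when a closed characteristic appears. The realizable isotopies are cut out by a twist inequality, which we prove to be rigid. Its weak form survives uniform limits, and over any universally tight manifold it can separate isotopic contactomorphisms into arbitrarily many classes. For the domain of a second order equation on a closed oriented surface, the inequality can be ignored up to homotopy if and only if the surface is the sphere. For the round sphere we find all deformations without trapped characteristics. They include every Zoll path geometry.}

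\section{Introduction}

Gray's theorem makes every deformation of a closed contact manifold trivial. Engel structures have no such stability, because they carry a characteristic line field whose dynamics can change. Montgomery \cite{Mo} removed the dynamics by working on domains $M\times I$ whose characteristics run from one end to the other. He showed that a sufficiently small deformation of such a domain is again a domain, with its top moved by a contact map, and that all sufficiently $C^1$-small contact isotopies arise in this way. As an application, he turned Zoll deformations of the round sphere into Engel deformations of $RP^3\times I$.

Adachi \cite{Ad} later classified Engel structures on $M\times I$ with trivial characteristic foliation in terms of boundary data. Mitsumatsu \cite[\S1.5]{Mi} observed that one can cut along a transversal and reglue by a contact map obeying a bound on its twisting. The flexibility theorems of \cite{CPPP,CPP,PV} produce many large deformations, but do not keep the characteristics from being trapped.

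Here we ask how much of Montgomery's theory holds without smallness. The ideas of \cite{Mo,Ad,Mi} quickly reduce the untrapped case to an inequality on the derivative of a contact map (Theorem 1). Our main results concern the solutions of this inequality.

The inequality is open and one-sided, so one might expect to achieve it by wiggling a given contact isotopy. This is impossible, both by approximation (Theorem 3) and, in general, by homotopy (Theorem 4). The obstruction comes from Legendrian knot theory. Among surfaces, the sphere alone escapes the homotopical obstruction (Theorem 5), and there we replace Montgomery's subspace of Zoll deformations by a complete list (Theorem 6). We also show that trapping can occur on every domain, with no advance warning (Theorem 2).

\section{Preliminaries}

\subsection{Definitions}

Everything is smooth. A two-plane field $\D$ on a four-manifold is \textsc{Engel} if $\D^2=[\D,\D]$ has rank three and $[\D,\D^2]$ has rank four. Its \textsc{characteristic line field} $L\subset\D$ is determined by $[L,\D^2]\subset\D^2$. The leaves of $L$ are the \textsc{characteristics}.

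\subsection{Prolongations and domains}

Throughout, $(M,\xi)$ is a closed connected contact three-manifold, and $e_1,e_2$ is a frame for $\xi$, which orients it. Let $(m,\theta)\in M\times\R$ stand for the ray through $\cos\theta\,e_1+\sin\theta\,e_2$. Then $M\times\R$ covers the bundle $S\xi$ of rays in $\xi$, and carries the oriented Engel structure
\[
\D_0=\langle\partial_\theta,\ \cos\theta\,e_1+\sin\theta\,e_2\rangle .
\]
Its characteristics are the vertical lines. A function $v$ on $M$ describes a Legendrian direction field with a choice of angle. For $v_0<v_1$ we have the \textsc{domain}
\[
\Omega(v_0,v_1)=\{(m,\theta): v_0(m)\le\theta\le v_1(m)\},
\]
whose \textsc{bottom} and \textsc{top} are the graphs of $v_0$ and $v_1$. We identify both with $M$. The domain is \textsc{standard} if $v_1<v_0+\pi$. These are the domains of \cite{Mo}.

\subsection{Graded contact maps}

In analogy with \cite{Se}, a \textsc{graded contact map} is a contactomorphism $\phi$ preserving the orientation of $\xi$, together with a lift
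\[
(m,\theta)\mapsto(\phi(m),\phi_m(\theta))
\]
of its action on rays. We call the lift $\phi$ too. It preserves $\D_0$. Each $\phi_m$ is increasing and satisfies $\phi_m(\theta+\pi)=\phi_m(\theta)+\pi$. The function
\[
\phi^*v(m)=\phi_m^{-1}\bigl(v(\phi(m))\bigr)
\]
has as its graph the preimage of the graph of $v$.

Let $G$ be the group of graded contact maps, with the $C^\infty$ topology, and $G_0$ its identity component. A contact isotopy lifts uniquely to a path in $G_0$ starting at $\id$. The gradings of a given map differ by powers of $\sigma(m,\theta)=(m,\theta+2\pi)$.

The order of angles at a point and the operation of adding $\pi$ are unaffected by a homotopy of the frame. We may therefore choose the frame as we like over a ball, subject to its orientation.

\subsection{Example: standard space}

Give $\R^3$ the contact structure $dz-y\,dx=0$ and the frame $e_1=\partial_y$, $e_2=\partial_x+y\partial_z$. We use this frame on any Darboux ball under discussion. Translations in $x$ and $z$ preserve angles, as do the dilations
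\[
d_r(x,y,z)=(rx,ry,r^2z).
\]
The rotations of the $xy$-plane lift to contact maps $R_\alpha$ which preserve $z-xy/2$ and add $\alpha$ to every angle.

\subsection{Background results}

\begin{backtheorem}[Montgomery \cite{Mo}, Theorem 1 and Lemma 1]
Let $\D_t$ be an Engel deformation of a standard domain $\Omega=\Omega(v_0,v_1)$. For small $t$, $(\Omega,\D_t)$ is isomorphic to a standard domain. If the deformation is constant near the boundary, that domain is $\Omega(v_0,\phi_t^*v_1)$, where $\phi_t$ is the characteristic holonomy from bottom to top. Every sufficiently $C^1$-small contact isotopy occurs as $\phi_t$.
\end{backtheorem}

\begin{backtheorem}[Development \cite{Mo}, \S5]
Let $(Q,\D)$ be Engel, with $\D/L$ oriented, and let $p:Q\to N$ be a submersion whose fibers are the characteristics. Then $\zeta=p_*\D^2$ is a contact structure, and $q\mapsto dp(\D_q)$ is an Engel immersion $Q\to S\zeta$.
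\end{backtheorem}

\begin{backtheorem}[Min \cite{Min}, Theorem 1.1]
The group of coorientation preserving contactomorphisms of the standard contact $RP^3$ is connected.
\end{backtheorem}

For Gray's theorem, the Legendrian neighborhood theorem and the contact disc theorem, see \cite{Ge}.

\section{Large Engel Deformations}

Fix a domain $\Omega=\Omega(v_0,v_1)$. A \textsc{deformation} is a smooth family $\D_t$, $0\le t\le1$, of Engel structures on $\Omega$ beginning at $\D_0$.

\begin{definition}
An Engel structure on $\Omega$ is \textsc{tame} if its characteristics are transverse to the boundary and each is an arc from bottom to top. It is \textsc{relative} if it is oriented and agrees with $\D_0$, as an oriented plane field, near the boundary.
\end{definition}

We apply these words to a deformation when they hold for every $t$. In the relative case the neighborhood of the boundary is to be independent of $t$.

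\begin{question}
Can the two smallness hypotheses in Background Theorem 1 be removed? If not, what should replace them?
\end{question}

The answer involves the open subset
\[
\cP=\cP(v_0,v_1)=\{\phi\in G:\ \phi^*v_1>v_0\}
\]
of $G$. Equivalently, $\phi\in\cP$ when it satisfies the \textsc{twist inequality}
\begin{equation}\label{twist}
\phi_m(v_0(m))<v_1(\phi(m))\qquad\text{for all }m\in M.
\end{equation}

\textbf{Answer:}

\begin{theorem}
\begin{itemize}
\item[(A)] A deformation is tame if and only if there is a smooth family of Engel isomorphisms $\Psi_t:(\Omega,\D_t)\to(\Omega(v_{0t},v_{1t}),\D_0)$, $0\le t\le1$, with $\Psi_0=\id$.
\item[(B)] A relative tame structure has a graded bottom-to-top map $\phi\in\cP$, and is isomorphic to $\Omega(v_0,\phi^*v_1)$. The map $\phi$ classifies it up to diffeomorphisms equal to the identity near the boundary. Every element of $\cP\cap G_0$ occurs.
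\item[(C)] A contact isotopy $\phi_t$ is the family of bottom-to-top maps of a relative tame deformation if and only if $\phi_t\in\cP$ for all $t$.
\end{itemize}
\end{theorem}

We call the isotopies in (C) \textsc{realizable}. Tameness, standardness and (\ref{twist}) are open conditions, so Theorem 1 contains Background Theorem 1. Its ingredients are in \cite{Mo,Ad,Mi}, and we include it as the framework for the results below.

\begin{theorem}[Jump deformations]
Every domain has a relative deformation $\D_t$ with the following properties. For $0\le t<1$ it is trivialized by an isotopy equal to the identity near the boundary. The structure $\D_1$ has a closed characteristic, and so is not isomorphic to any domain.
\end{theorem}

\textsc{Remark.} Thus no hypothesis on the isomorphism types of the $\D_t$, $t<1$, can guarantee that straightening continues to $t=1$. Engel structures on $\R^4$ with closed characteristics go back to Gershkovich \cite{Gk}. Our construction is in the spirit of Wilson's plug \cite{Wi}.

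\begin{question}
Can smallness be removed from the realization statement after changing the isotopy? Is every contact isotopy a uniform limit of realizable ones? Is the inclusion $\cP\subset G$ a weak homotopy equivalence?
\end{question}

Positive answers would be $h$-principles for tame structures.

\textbf{Answer:} No to both.

\begin{theorem}[$C^0$ rigidity]
Let $\Omega(v_0,v_1)$ be any domain. If a contact isotopy $\phi_t$ is a limit of realizable isotopies, uniformly as maps $M\times[0,1]\to M$, then $\phi_t^*v_1\ge v_0$ for all $t$.
\end{theorem}

No convergence of derivatives is assumed, and $\xi$ may be overtwisted. For example, an isotopy which fixes a point and gives its contact plane a full positive turn cannot be approximated by isotopies realizable on a given standard domain.

\begin{theorem}[Unavoidable trapping]
Suppose that $\xi$ is universally tight. Let $\Omega(v_0,v_1)$ be a standard domain, $U\subset M$ a nonempty open set, and $n\ge1$. There is a function $h$ supported in $U$ such that $\cP(v_0+h,v_1+h)\cap G_0$ has at least $n+1$ path components.

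Consequently the standard domain $\Omega(v_0+h,v_1+h)$ carries $n+1$ relative tame structures, with isotopic graded bottom-to-top maps, such that any path of relative Engel structures joining two of them contains a structure which is not tame.
\end{theorem}

\textsc{Remark.} The nearest relatives of Theorem 3 known to us are the $C^0$ invariance of the Maslov class of Legendrians \cite{AIKL}, and the existence of points of zero Maslov index on Lagrangians isotopic to a graph \cite{AFR}. We have not decided whether Theorem 4 holds when $\xi$ is not universally tight.

\section{Differential Equations and Zoll Surfaces}

\subsection{Second order equations}

Let $M=STX$ be the space of tangent directions to a closed connected oriented surface $X$. Take $e_1$ tangent to the fibers, and $e_2$ the geodesic field of a metric. On the sphere we use the round metric. A function $v_1$ with $0<v_1<\pi$ amounts to a second order equation for oriented unparameterized curves on $X$ \cite[\S4]{Mo}. Its Engel domain is $\Omega(0,v_1)$.

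\begin{theorem}
For any such equation, the inclusion $\cP(0,v_1)\subset G$ is a homotopy equivalence if $X$ is the sphere. For every other $X$, the set $\cP(0,v_1)$ misses the component $\sigma G_0$ of $G$.
\end{theorem}

\subsection{Zoll path geometries}

An equation on $S^2$ is a \textsc{Zoll path geometry} if the integral curves of its direction field are the fibers of a circle bundle with total space $STS^2$. Examples are the geodesics of Zoll Riemannian metrics, those of Zoll Finsler metrics, reversible or not, and the trajectories of Zoll magnetic systems. The round metric gives the \textsc{round domain} $\Omega(0,\pi/2)\cong RP^3\times I$.

\begin{theorem}
Let $\Omega$ be the round domain.
\begin{itemize}
\item[(A)] Up to a diffeomorphism equal to the identity near the boundary, every relative tame structure on $\Omega$ is the endpoint of a relative tame deformation. Every coorientation preserving contactomorphism of $RP^3$, suitably graded, is the bottom-to-top map of such a structure.
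\item[(B)] The domains which Theorem 1(B) assigns to these structures are exactly the $\Omega(0,v)$, $v>0$, for which the integral curves of $v$ are the fibers of a circle bundle.
\item[(C)] The standard domains among them are exactly the domains of Zoll path geometries.
\end{itemize}
\end{theorem}

\textsc{Discussion.} Theorem 4 of \cite{Mo} starts from a path of Zoll metrics issuing from the round one. Theorem 6 requires neither a metric nor such a path, and supplies the converse. (Connectedness of the space of Zoll metrics is part of Conjecture 5.1 of \cite{LM}.) We do not claim that the intermediate domains of the deformation are standard.

\section{Graded Legendrian Knots}

\subsection{Rulings}

A \textsc{graded knot} is an oriented Legendrian knot $\Lambda$ with a continuous choice $\theta_\Lambda:\Lambda\to\R$ of the angle of its tangent ray. Graded contact maps act on graded knots.

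In $\R^3$, the front of $\Lambda$ is its projection to the $xz$-plane. Along the front $d^2z/dx^2=\cot\theta_\Lambda$. For a generic knot the cusps are the points where $\theta_\Lambda\in\pi\mathbb Z$. The integer $\lfloor\theta_\Lambda/\pi\rfloor$ is thus a \textsc{Maslov potential}: it is constant on each strand between cusps, and is greater by one on the upper strand of a cusp than on the lower.

A \textsc{ruling} decomposes a generic front into eyes. An eye is a pair of graphs over an $x$-interval which join a left cusp to a right cusp and are otherwise disjoint. Different eyes meet only at crossings, where their paths either go straight through or both turn a corner. A crossing of the second kind is a \textsc{switch}. The ruling is \textsc{normal} if, near each switch, the vertical intervals spanned by the two eyes are nested or disjoint. It is \textsc{graded} if the two strands at each switch have equal potentials. In that case the potentials of the two sides of an eye differ by exactly one everywhere. These notions are due to Chekanov and Pushkar' and, independently, to Fuchs \cite{Fu}.

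\begin{backtheorem}[Chekanov--Pushkar' \cite{CP}; see also \cite{HR}, \S2.1]
The number $\mathsf r$ of graded normal rulings is invariant under Legendrian isotopy of links in $\R^3$ with Maslov potential.
\end{backtheorem}

The standard unknot, whose front is a single eye, has $\mathsf r=1$. Let $\Lambda$ be this knot with a grading. Let $\Gamma$ be a slight upward translate of $\Lambda$, with its orientation reversed and its angle increased by $\pi$. We call $(\Lambda,\Gamma)$ a \textsc{Hopf pair}. Its front has two crossings, both between the lower strand of $\Gamma$ and the upper strand of $\Lambda$. These strands have equal potentials. One can switch at both crossings or at neither, but not at just one, so
\begin{equation}\label{hopf}
\mathsf r(\Lambda\cup\Gamma)=2 .
\end{equation}

\subsection{Crossing a fixed knot}

An isotopy $\Lambda_t$, $0\le t\le1$, of graded knots is \textsc{admissible} for a graded knot $\Gamma$ if $\Lambda_0$ and $\Lambda_1$ miss $\Gamma$, and
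\[
|\theta_{\Lambda_t}-\theta_\Gamma|>2\pi\quad\text{at every point of }\Lambda_t\cap\Gamma .
\]
This condition is $C^1$-open and is preserved by graded contact embeddings.

\begin{lemma}
If $\Lambda_t$ is admissible for $\Gamma$ in $\R^3$, then $\mathsf r(\Lambda_0\cup\Gamma)=\mathsf r(\Lambda_1\cup\Gamma)$.
\end{lemma}

\textsc{Proof.} After a small perturbation, the link moves by Legendrian isotopy except at finitely many times. At each of these, a smooth strand of the front of $\Lambda_t$ passes through an ordinary tangency with a smooth strand of the front of $\Gamma$, at an $x$-coordinate shared by no cusp or other crossing. Two crossings are created or destroyed.

By admissibility the potentials of the two strands differ by at least two. So in a graded ruling the strands belong to different eyes, and neither of the two crossings is a switch. Moving the two paths through each other therefore gives a bijection between graded normal rulings before and after the tangency. Background Theorem 4 covers the remaining times. QED

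\begin{lemma}[Barrier lemma]
Let $(\Lambda_0,\Gamma)$ be a Hopf pair in $\R^3$, and let $\Lambda_t$ be admissible for $\Gamma$. Then
\begin{itemize}
\item[(A)] $\max\theta_{\Lambda_1}\ge\min\theta_\Gamma-2\pi$;
\item[(B)] $\Lambda_1\cup\Gamma$ is not Legendrian isotopic to a link whose components have disjoint fronts.
\end{itemize}
\end{lemma}

\textsc{Proof.} If either assertion fails, the link has a generic representative in which no crossing between the two components can be a switch of a graded ruling. Each eye then lies in one component, so $\mathsf r(\Lambda_1\cup\Gamma)=\mathsf r(\Lambda_1)\,\mathsf r(\Gamma)=1$. This contradicts Lemma 1 and (\ref{hopf}). QED

\section{Proofs}

\subsection{Proof of Theorem 1}

(A) Domains are tame, which gives one implication. Suppose conversely that $\D_t$ is tame. Projection to the bottom along characteristics is an interval bundle $p_t:\Omega\to M$ depending smoothly on $t$. It pushes $\D_t^2$ to a contact structure $\xi_t$, with $\xi_0=\xi$. Composing $p_t$ with an isotopy given by Gray's theorem, we arrange that $\xi_t=\xi$.

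Orient $\D_t/L_t$ by continuity in $t$. The developments $\Omega\to S\xi$ lift to Engel immersions $\Psi_t:\Omega\to M\times\R$, with $\Psi_0$ the inclusion. Each characteristic is immersed, hence embedded, in a vertical line, and each vertical line receives exactly one characteristic. So $\Psi_t$ is a diffeomorphism onto a domain.

(B) For a relative tame structure, orient $L$ from bottom to top, which orients $\D/L$. Gray's theorem is not needed. Since $\Omega$ deformation retracts to its bottom, the development has a unique lift $\Psi$ equal to the identity near the bottom. As before, $\Psi$ is a diffeomorphism onto a domain, and it is increasing along characteristics.

Near the top the projection is $p(m,\theta)=\phi^{-1}(m)$, where $\phi$ is the holonomy from bottom to top. So $\phi$ is contact, and near the top $\Psi$ covers the action of $d\phi^{-1}$ on rays. Because $\Psi$ is increasing, $\phi$ preserves the orientation of $\xi$. Give $\phi$ the unique grading for which $\Psi=\phi^{-1}$ near the top. The image of $\Psi$ is then $\Omega(v_0,\phi^*v_1)$, and in particular $\phi\in\cP$.

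This construction is smooth in parameters, and diffeomorphisms equal to the identity near the boundary do not change $\phi$. If two structures have the same $\phi$, and $\Psi,\Psi'$ are their developments, then $\Psi^{-1}\circ\Psi'$ is an isomorphism between them which is the identity near the boundary. We prove the last assertion of (B) together with (C).

(C) Necessity follows from (B). Let $\phi_t$ be a path in $\cP$ starting at $\id$. On a thin collar of $\partial\Omega$, define $j_t$ to be the identity near the bottom and $\phi_t^{-1}$ near the top. Since $\phi_t^*v_1>v_0$, this is an isotopy of embeddings into $M\times\R$. Extend it to a compactly supported ambient isotopy $F_t$. Then $F_t(\Omega)=\Omega(v_0,\phi_t^*v_1)$, and $F_t^*\D_0$ is the required deformation.

Finally, let $\phi\in\cP\cap G_0$, and join $\id$ to $\phi$ by any path $\phi_t$ in $G_0$. In the definition of $j_t$, follow $\phi_t^{-1}$ by a vertical translation by $c(t)$. Choose $c$ with $c(0)=c(1)=0$ and $\phi_t^*v_1+c(t)>v_0$. Then $F_1^*\D_0$ is a relative tame structure with bottom-to-top map $\phi$. QED

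\subsection{Proof of Theorem 2}

Let $J=S^1\times\R^3$ have coordinates $(s,u,p,q)$ and the Engel structure
\[
\D_J=\langle\partial_q,\ \partial_s+p\,\partial_u+q\,\partial_p\rangle .
\]

Step 1. \emph{Every relatively compact open subset of $J$ has an Engel embedding into the interior of $\Omega$.}

A Legendrian vector field with angle $(v_0+v_1)/2$ has a recurrent point, since $M$ is compact. Choose Darboux coordinates in which a piece of the orbit through that point is the segment $|x|\le1$ of the $x$-axis, traversed with $x$ increasing. The orbit later returns along 1-jet graphs of arbitrarily $C^2$-small functions $f$ on $[-1,1]$. Follow it from $x=1$ to the start of such a return. Then close it up along the 1-jet graph of $\chi f$, where $\chi$ is a fixed function equal to $1$ near $-1$ and to $0$ near $1$.

For small $f$ we obtain a closed Legendrian curve whose angle lies strictly between $v_0$ and $v_1$. A small perturbation makes it embedded. By the Legendrian neighborhood theorem, its tangent lift has a neighborhood in $\Omega$ isomorphic to a neighborhood of $S^1\times\{0\}$ in $J$. Rescaling $(u,p,q)$ preserves $\D_J$, which proves the claim. It now suffices to construct a compactly supported jump deformation of $J$.

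Step 2. \emph{Engel hypersurfaces in a five-manifold.}

Choose a function $b(x)$ supported in $(-\frac12,\frac12)$, with $b(0)=1$ and $0\le b<1$ elsewhere. Put $a=a_t(x)=\delta(1-t\,b(x))$, where $\delta>0$. On $S^1\times\R^4$, with coordinates $(s,x,y,z,w)$, set
\begin{gather*}
A=\partial_w,\qquad B=\partial_x+y\,\partial_z+w\,\partial_y,\\
Z_t=\partial_s+a\,\partial_x+z\,\partial_z+(1-a')y\,\partial_y+\bigl((1-2a')w-a''y\bigr)\partial_w .
\end{gather*}
The flow of $Z_t$ is complete, and
\[
[Z_t,A]=-(1-2a')A,\qquad [Z_t,B]=-a'B+(3a''w+a'''y)A .
\]
So a hypersurface $S$ transverse to $Z_t$ inherits a plane field $TS\cap\langle Z_t,A,B\rangle$, and the holonomy of $Z_t$ between such hypersurfaces matches their plane fields. On $s=\text{const}$ the plane field is the Engel structure $\langle A,B\rangle$, with characteristic line $\langle A\rangle$. Hence it is Engel on every such $S$, with characteristic line $TS\cap\langle Z_t,A\rangle$.

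On $S_0=\{x=-1\}$ it is
\[
\langle\partial_w,\ \partial_s+(z-\delta y)\partial_z+(y-\delta w)\partial_y\rangle
\]
for every $t$. The coordinates $u=z$, $p=z-\delta y$, $q=z-2\delta y+\delta^2w$ identify this with $(J,\D_J)$.

Step 3. \emph{The deformation.}

Put $\varrho=y^2+z^2+w^2$, and take $\delta$ so small that $Z_t\varrho\ge\varrho$ for all $t\in[0,1]$. Choose a nonincreasing function $g$ with $g(0)=1$ and $g=-1$ on $[1,\infty)$, and with $g'<0$ at its zero $\varrho_0$. Let $S=\{x=g(\varrho)\}$. Along $S$,
\[
Z_t\bigl(x-g(\varrho)\bigr)=a_t(x)-g'(\varrho)\,Z_t\varrho>0 .
\]
Indeed both summands are nonnegative, the first is positive if $x\ne0$, and the second is positive if $x=0$. So $S$ carries a smooth family of Engel structures $\mathcal F_t$, $0\le t\le1$. Where $\varrho\ge1$ we have $S=S_0$ and $\mathcal F_t=\D_J$.

For $t<1$ we have $Z_tx\ge\delta(1-t)>0$. Every orbit therefore crosses $S_0$ and $S$, and crosses each only once, because all crossings are in the same direction. The holonomy $F_t:(S,\mathcal F_t)\to(J,\D_J)$ is an Engel isomorphism, smooth in $t<1$, and is the identity where $\varrho\ge1$. Thus $\D_t=(F_0)_*\mathcal F_t$ is a compactly supported deformation of $\D_J$, trivialized for $t<1$ by $F_t\circ F_0^{-1}$.

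Finally, $S$ contains the circle $x=y=z=0$, $w=\sqrt{\varrho_0}$. Along it $Z_1=\partial_s+wA$, so $\partial_s\in\langle Z_1,A\rangle$. This circle is a characteristic of $\mathcal F_1$. QED

\subsection{Proof of Theorem 3}

Let realizable isotopies $\phi^n_t$ converge uniformly to $\phi_t$, and suppose that the conclusion fails. After shortening and rescaling the time interval, the function $w=\phi_1^*v_1$ is less than $v_0$ at some point. Take Darboux coordinates centered there. There are numbers $a$ and $\eta>0$ such that
\[
w<a-\eta\quad\text{and}\quad a<v_0
\]
on a neighborhood $B$ of the origin. Choose neighborhoods $B''\Subset B'\Subset B$ of the origin invariant under the rotations $R_\alpha$.

The isotopies $\psi^n_t=\phi_t^{-1}\phi^n_t$ converge uniformly to the identity. Applying $\phi_1^{-1}$ to the inequality (\ref{twist}) for $\phi^n_1$ gives
\[
(\psi^n_1)_m(v_0(m))<w(\psi^n_1(m)).
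\]
So for large $n$, the map $\psi^n_1$ sends angles $\le a$ over $B'$ to angles $<a-\eta$. We amplify this loss by conjugating and composing. Put
\[
\chi^n_{j,t}=R_{-j\eta}\circ\psi^n_t\circ R_{j\eta}.
\]
Then $\chi^n_{j,1}$ sends angles $\le a-j\eta$ over $B'$ to angles $<a-(j+1)\eta$.

Use a dilation to place a Hopf pair $(\Lambda,\Gamma)$ in $B''$. Shift both gradings by the same multiple of $2\pi$ so that $\theta_\Lambda\le a$. Fix $k$ with $a-k\eta<\min\theta_\Gamma-2\pi$. For large $n$ the composition
\[
\chi^n_t=\chi^n_{k-1,t}\circ\cdots\circ\chi^n_{0,t}
\]
is defined on $B''$, with all intermediate images in $B'$. It begins at the identity and tends uniformly to the identity as $n\to\infty$. So for large $n$ the knots $\Lambda_t=\chi^n_t(\Lambda)$ never meet $\Gamma$. But $\theta_{\Lambda_1}<a-k\eta$, contradicting Lemma 2(A). QED

\subsection{Proof of Theorem 4}

Shrinking $U$, we take it to be a closed round ball about the origin in Darboux coordinates. Put $\epsilon=\min(v_1-v_0)$.

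Step 1. \emph{The function $h$.}

Take a Hopf pair $(\Lambda,\Gamma)$ in the cube $Q=(-\frac12,\frac12)^3$, and a constant
\[
C>2\pi+\max|v_0|+\max|v_1|+\max|\theta_\Lambda|+\max|\theta_\Gamma| .
\]
Choose $f$ supported in $Q$, with $|f|\le C$, $f=C$ on $\Lambda$ and $f=-C$ on $\Gamma$. Choose a finitely supported sequence $(c_j)_{j\in\mathbb Z}$ with $c_0=\dots=c_n=1$ and $|c_{j+1}-c_j|<\epsilon/(2nC)$. Let $T$ be translation by $1$ in $z$, and put
\[
H=\sum_j c_j\,f\circ T^{-j}.
\]
The summands have disjoint supports, so $|H\circ T^k-H|<\epsilon/2$ for $0\le k\le n$.

For small $r$ let $h=H\circ d_r^{-1}$, extended by zero to $M$. Put $\Lambda^k=d_rT^k\Lambda$ and $\Gamma^k=d_rT^k\Gamma$. These form Hopf pairs in $U$, and by the choice of $C$,
\begin{equation}\label{barrier}
\theta_{\Lambda^0}<v_0+h\ \text{ on }\Lambda^0,\qquad
\theta_{\Gamma^k}>v_1+h+2\pi\ \text{ on }\Gamma^k\quad(0\le k\le n).
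\end{equation}

Step 2. \emph{The maps.}

Cut off the contact Hamiltonian of $\partial_z$ outside a fixed neighborhood of the origin, and let $\tau_s$ be the resulting graded flow on $M$. Put $\phi_k=\tau_{kr^2}\in G_0$ for $0\le k\le n$. For small $r$ we have $\phi_k(\Lambda^0)=\Lambda^k$ as graded knots, and everywhere
\[
|h\circ\phi_k-h|<\epsilon/2,\qquad
|(\phi_k)_m(\theta)-\theta|<\epsilon/4,\qquad
|v_1\circ\phi_k-v_1|<\epsilon/4 .
\]
The first inequality holds near the origin by Step 1, and elsewhere both its terms vanish. The other two hold because $\phi_k\to\id$ in $G$ as $r\to0$. Together they give
\[
(\phi_k)_m\bigl((v_0+h)(m)\bigr)<(v_1+h)(m)-\tfrac34\epsilon<(v_1+h)(\phi_k(m)).
\]
So $\phi_k\in\cP(v_0+h,v_1+h)$.

Step 3. \emph{Separation.}

Suppose that a path $\psi_t$ in $\cP(v_0+h,v_1+h)$ joins $\phi_k$ to $\phi_l$, with $k\ne l$. This set is open in $G$, so we may take the path to be smooth. The knots $\Lambda_t=\psi_t(\Lambda^0)$ run from $\Lambda^k$ to $\Lambda^l$. By (\ref{twist}) and the first half of (\ref{barrier}), $\theta_{\Lambda_t}<v_1+h$ along $\Lambda_t$. By the second half, $\Lambda_t$ is admissible for $\Gamma^k$.

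Lift $U$ to the universal cover, and lift $\Gamma^k$ and the isotopy starting in this copy of $U$. Lemma 3 of the appendix transfers them to $\R^3$, by an embedding which is the coordinate chart on $U$. We obtain an admissible isotopy beginning with a Hopf pair.

If the lifted isotopy ends in the same copy of $U$, its endpoint is $\Lambda^l$, whose front is disjoint from that of $\Gamma^k$. Otherwise its endpoint $\Lambda_1$ misses $U$. In that case, shrink $\Gamma^k$ inside $U$ by dilations and translate it slightly in $x$ and $z$, so that its front misses the front of $\Lambda_1$. Both cases contradict Lemma 2(B).

The $\phi_k$ therefore lie in different components. The last assertion of the theorem follows from Theorem 1(B). QED

\subsection{Proof of Theorem 5}

\emph{The sphere.} Here $M=SO(3)$, and $e_1,e_2$ are two members of the standard basis of left-invariant vector fields. The flow of the third rotates this frame at unit speed. With the appropriate sign it is a graded flow
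\[
\rho_s(m,\theta)=(\rho_s(m),\theta-s),\qquad \rho_{2\pi}=\sigma^{-1}.
\]
Thus $\rho_s^*v=v\circ\rho_s+s$. The continuous function $\mu(\phi)=\min\phi^*v_1$ on $G$ therefore satisfies $\mu(\phi\rho_s)=\mu(\phi)+s$. So $(\phi,s)\mapsto\phi\rho_s$ is a homeomorphism $\mu^{-1}(0)\times\R\to G$ which takes $\mu^{-1}(0)\times(0,\infty)$ onto $\cP$. The inclusion is a homotopy equivalence.

\emph{Other surfaces.} Suppose that $\psi\in G_0$ and $\sigma\psi\in\cP$. By (\ref{twist}), $\psi_m(0)<-\pi$ for every $m$. Iterating,
\[
(\psi^j)_m(0)<-j\pi\qquad(j\ge1).
\]
The universal cover of $X$ is $\R^2$. Write $q$ for the polar angle of a tangent direction at $(x,y)$. The functions
\[
u=-x\sin q+y\cos q,\qquad p=-x\cos q-y\sin q
\]
identify $ST\R^2$ with $J^1S^1$, with contact form $du-p\,dq$. The fibers of $ST\R^2$ become 1-jet graphs, and the fiber over the origin becomes the zero section. In particular $e_1$ is nowhere parallel to $\partial_p$, so one of the fields $\pm\partial_p$ has an angle function $\nu$ with $0<\nu<\pi$.

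Lift an isotopy from $\id$ to $\psi^j$, and apply it to the zero section graded by the angle $0$. The final knot has angle less than $\nu-j\pi$. The rescalings $(q,p,u)\mapsto(q,\lambda p,\lambda u)$ preserve $\nu$ and the graded zero section. So for every $j$ there is such an isotopy inside any given neighborhood of the zero section.

Let $(\Lambda,\Gamma)$ be a Hopf pair. Identify a fixed compact tubular neighborhood of the zero section with a neighborhood of $\Lambda$ missing $\Gamma$, matching the orientations of the knots and of the contact planes. The gradings of the two cores determine a grading of this identification. Under it, $\nu$ becomes a bounded function. For large $j$ we contradict Lemma 2(A). QED

\subsection{Proof of Theorem 6}

By Background Theorem 3 and the relation $\rho_{2\pi}=\sigma^{-1}$, the group $G$ is path connected. By Theorem 5 so is $\cP$. For any $\phi\in G$ we have $\phi\sigma^{-k}\in\cP$ when $k$ is large. Assertion (A) now follows from Theorem 1(B) and (C).

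For (B), write $v_1=\pi/2$. Its integral curves are the lifted great circles, which fiber $M$. So the integral curves of every $\phi^*v_1$ fiber $M$.

The converse uses a classical argument of Lutz \cite{Lu}. Suppose that the integral curves of $v>0$ are the fibers of $p:M\to Y$. The surface $Y$ is closed and orientable, with finite fundamental group, so it is a sphere. Send $m$ to the cooriented line $dp(\xi_m)\subset T_{p(m)}Y$. By the contact condition, this is a local contactomorphism from $M$ to the space $ST^*Y$ of cooriented contact elements. It is therefore a covering. Both fundamental groups have order two, so it is a diffeomorphism.

Do the same for $v_1$, obtaining a sphere $Y'$. A diffeomorphism $Y\to Y'$ lifts to a coorientation preserving contactomorphism $ST^*Y\to ST^*Y'$. After composing with a reflection if necessary, the lift matches the given orientations of the fibers. This yields a contactomorphism $\phi$ of $M$ taking the direction field of $v$ to that of $v_1$. It preserves the orientation of $\xi$, since contactomorphisms of a three-manifold preserve the ambient orientation. For any grading, $\phi^*v_1-v$ is a constant multiple of $2\pi$, so one grading gives $\phi^*v_1=v$. Then $\phi\in\cP$, and (B) follows.

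The domain $\Omega(0,v)$ is standard exactly when $0<v<\pi$, which is the condition that $v$ be a second order equation. This proves (C). QED

\section{Appendix}

\textsc{Universal covers of universally tight manifolds}

\begin{lemma}
Let $\xi$ be universally tight. Let $U$ be a closed round Darboux ball in the universal cover $\widetilde M$, and let $\Lambda_t$, $0\le t\le1$, be an isotopy of knots in $\widetilde M$. Some neighborhood of $K=U\cup\bigcup_t\Lambda_t$ has a graded contact embedding into $\R^3$ which restricts on $U$ to the coordinate chart, with angles unchanged.
\end{lemma}

\textsc{Proof.} By geometrization, each prime summand of $M$ has universal cover $S^3$, $\R^3$ or $S^2\times\R$. So $K$ lies in the interior of a compact submanifold $P\subset\widetilde M$ diffeomorphic to $S^3$ with finitely many open balls removed. Since $\widetilde M$ is tight, Giroux's theory of convex surfaces lets us move the boundary spheres slightly so that they carry the characteristic foliation of the standard sphere \cite{Ge}. Cap them off with standard contact balls.

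The resulting three-sphere is tight. Indeed an overtwisted disc could be made to miss the centers of the caps, and then be pushed into $P$ by cut-off contact dilations. By Eliashberg's theorem \cite{El} the sphere is standard.

Remove a point outside $K$. The complement is the standard $\R^3$, and we choose the identification to preserve the orientation of the contact planes. By the contact disc theorem we can also make it agree with the chart on $U$. The part of $P$ which remains is simply connected, so its embedding has a grading, which we normalize over $U$. QED

\end{document}
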